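\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\pol}{{\rm pol}}
\newcommand{\cyc}{{\rm cyc}}

\begin{document}

\title{Conserved quantities of discretizations by polarization:\\
existence for polynomial Lagrangians and generic uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gie{\ss}ing and Suris found a conserved quantity for the discretization by polarization of $x^{(m)}=\pm K\nabla U(x)$ in $\bbR^d$, for every order $m$. We extend their theorem to polynomial Lagrangians whose nonlinear terms contain derivatives, and we prove that it is generically sharp. For a generic potential and $dm\ge4$, every rational integral of the map or of one of its iterates is a function of this conserved quantity, and there is no invariant rational symplectic or Poisson structure. We also determine the degrees of all iterates. The algebraic entropy is the logarithm of the largest real root of $t^{m+1}-d(t^m+\ldots+t)+1$. The results apply in particular to the Kahan map of a generic cubic Hamiltonian.
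\end{abstract}

\section{Introduction}

This paper takes up the main result of \cite{GS}, which concerns the systems
\begin{equation}\label{ode}
x^{(m)}=(-1)^{m+1}K\nabla U(x),\qquad x\in\bbR^d.
\end{equation}
Here $U$ is a polynomial of degree at most $m+2$, and $K$ is an invertible matrix with $K^T=(-1)^mK$, so that $dm$ is even. The \emph{discretization by polarization} \cite{HQ,MMQ} replaces \eqref{ode} by
\begin{equation}\label{scheme0}
\Delta^m x_0=(-1)^{m+1}K\,\pol_{m+1}\nabla U(x_0,\ldots,x_m)
\end{equation}
and its shifts, where $\Delta F(x_0,\ldots,x_r)=\big(F(x_1,\ldots,x_{r+1})-F(x_0,\ldots,x_r)\big)/\epsilon$. The right-hand side, defined in Section \ref{s pol}, is affine in each argument. One can therefore solve for $x_m$ or for $x_0$, and in general this gives a birational map
\begin{equation}\label{Psi}
\Psi:\ (x_0,\ldots,x_{m-1})\mapsto(x_1,\ldots,x_m).
\end{equation}

For $m=1$ this is the method of Kahan \cite{K}, and an integral and an invariant measure were found in \cite{CMOQ}. For $m=2$ an integral was found in \cite{HQ,MMQ}, and \cite{MMQ} gives an invariant measure for all $m$. Developing the approach of \cite{S}, Gie{\ss}ing and Suris \cite{GS} proved that for every $m$ the function $H_\epsilon=T_\epsilon+V_\epsilon$ of $x_0,\ldots,x_m$ is conserved, where
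\begin{equation}\label{TV}
T_\epsilon=\frac1{\epsilon^m}\sum_{0\le i<j\le m}(-1)^{j-i-1}\binom{m}{j-i-1}\langle x_i,K^{-1}x_j\rangle,\qquad
V_\epsilon=\sum_k(m+2-k)\,\pol_{m+1}U_k,
\end{equation}
and $U_k$ is the homogeneous part of $U$ of degree $k$.

For $dm=2$, one integral and a measure make the map integrable. For $dm\ge4$ these papers do not decide whether there are more integrals. For $m=1$ and $d\ge4$, numerical evidence against an invariant symplectic form was reported in \cite{CMOQ}, where a relation to abelian varieties was also conjectured.

Our aim is to enlarge the class of systems for which the conserved quantity exists, and to show that generically nothing else is conserved.
\begin{itemize}
\item Theorem \ref{th1} gives a conserved quantity for every polynomial Lagrangian of weight at most $m+2$, where $x^{(k)}$ has weight $k+1$. Formula \eqref{TV} is a special case.
\item Theorem \ref{th2} gives the exact degrees of all iterates for a generic potential. For the systems \eqref{ode}, the entropy is positive exactly when $dm\ge4$.
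\item Theorem \ref{th3} shows that for $dm\ge4$ and a generic potential there is no second rational integral, and no invariant rational symplectic or Poisson structure.
\end{itemize}

All three rest on one observation: the scheme is the gradient, with respect to one argument, of a cyclically invariant multi-affine function of $m+2$ points. Several ingredients come from elsewhere. Cyclic polarizations of an energy were used for other linearly implicit schemes in \cite{DO}. The homogeneous form of our map is the shift on the point scheme \cite{ATV} of an algebra with a potential \cite{G}. For a \emph{general} multilinear form, the resulting Calabi--Yau manifolds, their determinantal flops and the action of these on divisor classes are described in \cite{W,HSY}. The forms arising from \eqref{ode} are far from general, so the geometric facts we need are proved below. Degrees are counted through the poles of the iterates, in the spirit of \cite{H}; for planar Kahan maps see \cite{Z}. Excluding invariant structures by the action on the Picard group is a known strategy, see for instance \cite{BCK}.

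\section{Polarization}\label{s pol}

We first extend polarization to differential polynomials. Write $D=d/dt$ and $x=(x^1,\ldots,x^d)$. The \emph{weight} of a monomial
\begin{equation}\label{mon}
F=D^{k_1}x^{a_1}\cdots D^{k_p}x^{a_p}
\end{equation}
is $w=\sum_l(k_l+1)$. The weight of a polynomial is the largest weight of its monomials.

Let $n\ge w$. A \emph{placement} of $F$ in $\{0,\ldots,n-1\}$ is a tuple $(j_1,\ldots,j_p)$ for which the intervals $\{j_l,\ldots,j_l+k_l\}$ lie in this set and are pairwise disjoint. We define
\begin{equation}\label{def pol}
\pol_nF(x_0,\ldots,x_{n-1})=\text{the mean, over all placements, of }\ \prod_{l=1}^p\Delta^{k_l}x_{j_l}^{a_l},
\end{equation}
put $\pol_n1=1$, and extend linearly. The result is affine in each $x_j$. If $F$ contains no derivatives, it is the usual polarization, that is, the symmetric multi-affine function equal to $F$ on the diagonal. Other examples are
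$$
\pol_{m+1}x^{(m)}=\Delta^mx_0,\qquad
\pol_{m+1}\dot x=\frac{x_m-x_0}{m\epsilon},\qquad
\pol_3(x^a\dot x^b)=\frac12\big(x_0^a\Delta x_1^b+x_2^a\Delta x_0^b\big).
$$

\begin{lemma}\label{l1}
On differential polynomials $F$ of weight at most $n$:
\begin{itemize}
\item[(a)] $\Delta\,\pol_nF=\pol_{n+1}DF$;
\item[(b)] $\pol_nF=F+O(\epsilon^2)$ if $x_j=x\big(t+(j-\frac{n-1}2)\epsilon\big)$ for a smooth curve $x(t)$;
\item[(c)] $\pol_n$ is injective for every $\epsilon\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Identify multi-affine functions of $n$ points with linear combinations of words of length $n$ in non-commuting letters $e,\xi^1,\ldots,\xi^d$. In position $j$, the letter $\xi^a$ stands for $x_j^a$ and $e$ stands for $1$. Then $\Delta F=(eF-Fe)/\epsilon$, so $\Delta$ is a derivation of the free algebra, and $\Delta e=0$. For the monomial \eqref{mon}, $\pol_nF$ is the symmetrized product of $\Delta^{k_1}\xi^{a_1},\ldots,\Delta^{k_p}\xi^{a_p}$ and $n-w$ copies of $e$. A derivation acts on symmetrized products by the Leibniz rule, which gives (a).

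(b) Each product in \eqref{def pol} tends to $F$. Reflecting the placements shows that the mean is even in $\epsilon$.

(c) Let $F_s\ne0$ be the part of $F$ with the smallest total number $s$ of derivatives. Fix $\epsilon$ and put $x_j=x(t+j\eta)$. Then $\pol_nF=(\eta/\epsilon)^sF_s+O(\eta^{s+1})$ as $\eta\to0$.
\end{proof}

We also need a cyclic version. Let $\cyc_nF$ be $n$ times the mean in \eqref{def pol}, now taken over all placements by disjoint arcs of $\bbZ/n\bbZ$, with the indices of the $x_j$ read modulo $n$. This function is multi-affine and invariant under cyclic shifts of its arguments. If $F$ contains no derivatives, then $\cyc_nF=n\,\pol_nF$.

\begin{lemma}\label{l2}
If $F$ has weight at most $n+1$, then
$$
\frac{\partial}{\partial x_n}\cyc_{n+1}F(x_0,\ldots,x_n)=\pol_n\frac{\delta F}{\delta x}(x_0,\ldots,x_{n-1}),\qquad\text{where}\quad
\frac{\delta F}{\delta x}=\sum_k(-D)^k\frac{\partial F}{\partial x^{(k)}}.
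$$
\end{lemma}

\begin{proof}
Let $F$ be the monomial \eqref{mon}. Fix $l$, put $k=k_l$, and let $F_l$ be $F$ without its $l$-th factor. By rotational symmetry, each position of the $l$-th arc occurs in a fraction $1/(n+1)$ of the placements. Once that position is fixed, the other arcs run through all placements of $F_l$ in the complementary interval.

The $l$-th arc contains the site $n$ when it equals $\{n-k+j,\ldots,n+j\}$ with $0\le j\le k$. The coefficient of $x_n^{a_l}$ in the $l$-th factor is then $\epsilon^{-k}(-1)^j\binom kj$, and the complementary interval is $\{j,\ldots,j+n-k-1\}$. Hence this factor contributes
$$
\frac1{\epsilon^k}\sum_{j=0}^k(-1)^j\binom kj\pol_{n-k}F_l(x_j,\ldots,x_{j+n-k-1})=(-\Delta)^k\pol_{n-k}F_l=\pol_n(-D)^kF_l
$$
to the derivative with respect to $x_n^{a_l}$. The last equality is Lemma \ref{l1}(a). Summing over $l$ proves the claim.
\end{proof}

\section{Main results}

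\subsection{The conserved quantity}

Let $L$ be a differential polynomial of weight at most $m+2$, and put
$$
E=-\frac{\delta L}{\delta x},\qquad
\cE=\sum_{0\le j<k}\Big\langle x^{(k-j)},(-D)^j\frac{\partial L}{\partial x^{(k)}}\Big\rangle-L .
$$
Thus $\cE$ is the Ostrogradsky energy, and $D\cE=\langle\dot x,E\rangle$. Since $E$ has weight at most $m+1$, we can discretize the Euler--Lagrange system $E=0$ by
\begin{equation}\label{scheme}
\pol_{m+1}E(x_0,\ldots,x_m)=0.
\end{equation}
By Lemma \ref{l1}(b), this is consistent of order two.

Set $W=-\cyc_{m+2}L$. Define a matrix $B$, vectors $b,c$ and a scalar $g$, all functions of $x_0,\ldots,x_{m-1}$, by
\begin{equation}\label{Bbc}
W(x_0,\ldots,x_{m-1},u,v)=\langle v,Bu+b\rangle+\langle c,u\rangle+g.
\end{equation}
We call \eqref{scheme} \emph{non-degenerate} if it has a solution at which both $B(x_0,\ldots,x_{m-1})$ and $B(x_1,\ldots,x_m)$ are invertible.

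\begin{theorem}\label{th1}
The difference equation \eqref{scheme} has the conserved quantity
\begin{equation}\label{H}
H_\epsilon(x_0,\ldots,x_m)=W(x_0,\ldots,x_m,0).
\end{equation}
Its continuous limit is $(m+2)\cE-\langle x,E\rangle$, which equals $(m+2)\cE$ on solutions. If \eqref{scheme} is non-degenerate, it defines a birational map $\Psi$. On solutions $H_\epsilon$ then coincides with the integral
\begin{equation}\label{I}
I(x_0,\ldots,x_{m-1})=\frac1{\det B}\det\begin{pmatrix}B&b\\c^T&g\end{pmatrix},
\end{equation}
and the volume form $\Omega=dx_0\wedge\ldots\wedge dx_{m-1}/\det B$ satisfies $\Psi^*\Omega=(-1)^{dm}\Omega$.
\end{theorem}

\begin{proof}
Write $E_n=\pol_{m+1}E(x_n,\ldots,x_{n+m})$ and $H_n=H_\epsilon(x_n,\ldots,x_{n+m})$. By Lemma \ref{l2},
$$
W(x_0,\ldots,x_{m+1})=H_0+\langle x_{m+1},E_0\rangle,\qquad
W(x_1,\ldots,x_{m+1},x_0)=H_1+\langle x_0,E_1\rangle.
$$
The left-hand sides are equal by cyclic invariance. So for arbitrary points $x_j$ we have
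\begin{equation}\label{key}
H_1-H_0=\langle x_{m+1},E_0\rangle-\langle x_0,E_1\rangle,
\end{equation}
and $H_\epsilon$ is conserved.

For the limit, replace $x_j$ by the Taylor series of $x(t+j\epsilon)$. Then $H_\epsilon$ becomes a Laurent series in $\epsilon$ whose coefficients are differential polynomials, and \eqref{key} gives
$$
\Delta H_\epsilon=(m+1)\langle\dot x,E\rangle-\langle x,DE\rangle+O(\epsilon)=D\big((m+2)\cE-\langle x,E\rangle\big)+O(\epsilon).
$$
The operator $\Delta$ equals $D$ times an invertible series $1+O(\epsilon)$, so the same formula holds for $DH_\epsilon$. The kernel of $D$ consists of the constants. Both $H_\epsilon$ and $(m+2)\cE-\langle x,E\rangle$ take the value $-(m+2)L(0)$ at $x\equiv0$. This proves the formula for the limit.

Next, \eqref{Bbc} and cyclic invariance give two expressions for $E_0$:
\begin{equation}\label{two}
E_0=B(x_0,\ldots,x_{m-1})\,x_m+b(x_0,\ldots,x_{m-1})=B(x_1,\ldots,x_m)^Tx_0+c(x_1,\ldots,x_m).
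\end{equation}
In the non-degenerate case they define $\Psi$ and its inverse. Substituting $x_m=-B^{-1}b$ into $H_\epsilon=g+\langle c,x_m\rangle$ gives \eqref{I}. Differentiating \eqref{two} gives
$$
\frac{\partial x_m}{\partial x_0}=-B(x_0,\ldots,x_{m-1})^{-1}B(x_1,\ldots,x_m)^T.
$$
The Jacobian of $\Psi$ is $(-1)^{d(m-1)}\det(\partial x_m/\partial x_0)$, and the claim about $\Omega$ follows.
\end{proof}

\begin{remark}\label{r1}
System \eqref{ode} has the Lagrangian $L=-\frac{(-1)^m}2\langle x,K^{-1}x^{(m)}\rangle-U(x)$, and then \eqref{scheme} is equivalent to \eqref{scheme0}. In this case
$$
W=\frac{(-1)^m}2\sum_{j\in\bbZ/(m+2)\bbZ}\langle x_j,K^{-1}\Delta^mx_{j+1}\rangle+(m+2)\,\pol_{m+2}U.
$$
Put $x_{m+1}=0$. In the sum, each pair of sites occurs twice with equal contributions, and we obtain $T_\epsilon$. A fraction $(m+2-k)/(m+2)$ of the placements of a monomial of $U_k$ avoids the last site, so the second term gives $V_\epsilon$. Thus Theorem \ref{th1} contains the theorem of \cite{GS}.
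\end{remark}

\begin{remark}
The weight bound implies that $E=Cx^{(m)}+\ldots$ with a constant matrix $C$, where all other monomials contain fewer than $m$ derivatives in total. If $C$ is invertible, the system reads $x^{(m)}=f(x,\dot x,\ldots,x^{(m-1)})$ and the scheme reads $\Delta^mx_0=\pol_{m+1}f$. Their phase spaces have the same dimension. Since $\epsilon^mB=C+O(\epsilon)$, the scheme is non-degenerate for all but finitely many $\epsilon$.

Any polynomial Lagrangian satisfies the weight bound for large $m$, but the discrete phase space may then be larger than the continuous one. For instance, $L=\frac12\langle x,K^{-1}\dot x\rangle-U$ with $K$ skew-symmetric and $U$ homogeneous of degree $m+2$ gives the multistep polar maps of \cite{CMMOQ}.
\end{remark}

\subsection{Degree growth}

From now on we work over $\bbC$. Let $dm\ge2$, fix $\epsilon\ne0$, and let
$$
L=L_0-U(x).
$$
Here $L_0$ is any fixed Lagrangian of weight at most $m+2$ such that $\delta L_0/\delta x$ is not a function of $x$ alone. This includes \eqref{ode} for every $K$. The word \emph{generic} means that $U$ lies in a certain non-empty Zariski open subset of the polynomials of degree at most $m+2$, provided by Lemma \ref{l3}. The real potentials in this subset form an open dense set of full measure.

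We compactify the phase space to $P=(\bbP^d)^m$, with homogeneous coordinates $X_j=(x_j,z_j)$. Each iterate $x_n$ is a rational map $P\dashrightarrow\bbP^d$. Let $\nu_n\in\bbZ^m$ be its multidegree, which is also the multidegree of its polar divisor $Z_n$. The algebraic entropy \cite{BV} of $\Psi$ is $\lim\frac1n\log|\nu_n|$. Let $\bar n\in\{0,\ldots,m\}$ denote the residue of $n$ modulo $m+1$, and put
$$
\chi(t)=t^{m+1}-d(t^m+\ldots+t)+1.
$$

\begin{theorem}\label{th2}
For generic $U$ the scheme \eqref{scheme} is non-degenerate, and
\begin{equation}\label{rec}
\nu_{n+m+1}=d(\nu_{n+1}+\ldots+\nu_{n+m})-\nu_n+\nu_{\bar n},
\end{equation}
where $\nu_0,\ldots,\nu_{m-1}$ are the unit vectors and $\nu_m=(d,\ldots,d)$. If $dm=2$, the degrees grow quadratically. If $dm>2$, they grow like $\rho^n$, where $\rho>1$ is the largest real root of $\chi$, so the algebraic entropy is $\log\rho$.
\end{theorem}

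We prepare the proof by constructing a model of the phase space on which $\Psi$ contracts no hypersurface. Homogenize $W$ to a cyclically invariant $(m+2)$-linear form $\widetilde W$ on $\bbC^{d+1}$. Then $\widetilde W=\widetilde W_0+S$, where $\widetilde W_0$ comes from $L_0$, and $S$ runs through \emph{all} symmetric $(m+2)$-linear forms as $U$ varies. We will use the following fact.
\begin{itemize}
\item[$(*)$] For non-zero vectors $X_0,\ldots,X_{r-1}$, the map $S\mapsto S(X_0,\ldots,X_{r-1},\cdot,\ldots,\cdot)$ is onto the space of symmetric $(m+2-r)$-linear forms.
\end{itemize}
Indeed, its dual is multiplication by $X_0\cdots X_{r-1}$ in the symmetric algebra, which is injective.

For $\lambda\in\bbC$, define a $(d+1)\times(d+1)$ matrix $M_\lambda=M_\lambda(X_0,\ldots,X_{m-1})$ by
$$
X_{m+1}^TM_\lambda X_m=\widetilde W(X_0,\ldots,X_{m+1})-\lambda z_0\cdots z_{m+1}.
$$
Then $M_0$ is the homogenization of the bordered matrix in \eqref{I}. Let $\beta$ be the determinant of its upper left $d\times d$ block. It has multidegree $(d,\ldots,d)$, and
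\begin{equation}\label{Ihom}
\det B=\frac{\beta}{(z_0\cdots z_{m-1})^d},\qquad I=\frac{\det M_0}{z_0\cdots z_{m-1}\,\beta}.
\end{equation}
As in \eqref{two}, cyclic invariance gives
\begin{equation}\label{Yeq}
M_\lambda(X_0,\ldots,X_{m-1})X_m=M_\lambda(X_1,\ldots,X_m)^TX_0.
\end{equation}
Let $\cY\subset(\bbP^d)^{m+1}\times\bbC$ be the zero locus of the vector \eqref{Yeq}. In the affine chart its equations are \eqref{scheme} and $H_\epsilon=\lambda$. Let $\Gamma\subset(\bbP^d)^{m+1}$ be the zero locus of the first $d$ components of \eqref{Yeq}, which do not involve $\lambda$. Put $\Gamma_i=\Gamma\cap\{z_i=0\}$ for $0\le i\le m$.

\begin{lemma}\label{l3}
For generic $U$:
\begin{itemize}
\item[(a)] $\cY$, $\Gamma$ and $\Gamma_i$ are smooth and irreducible, of dimensions $dm$, $dm$ and $dm-1$, and all fibres of $\lambda:\cY\to\bbC$ are non-empty and connected;
\item[(b)] neither $\beta$ nor $\det M_0$ vanishes identically on any hypersurface $\{z_i=0\}\subset P$;
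\item[(c)] outside a subset of codimension at least two in $\cY$, both matrices in \eqref{Yeq} have rank $d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By $(*)$ with $r=m+1$, at every point of the ambient space the defining equations are independent affine conditions on $S$. So when $S$ is allowed to vary, the total space of each family is an affine bundle over a smooth variety, and is smooth. By generic smoothness, its fibre over a generic $S$ is smooth of the stated dimension.

Now recall that on an irreducible projective variety $Z$, the common zero set of fewer than $\dim Z$ sections of a very ample line bundle is non-empty and connected \cite[Section 3.3]{L}. Since $dm\ge2$, this applies to $\Gamma$, to $\Gamma_i$ and to every fibre of $\lambda$. The map $\lambda$ is proper, so $\cY$ is connected as well. A smooth connected variety is irreducible.

(b) Fix a point of $\{z_i=0\}$. By $(*)$ with $r=m$, the matrix $M_0$ at this point is a fixed matrix plus an arbitrary symmetric one. Both determinants are non-zero for a generic choice.

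(c) The matrix $R=M_\lambda-M_\lambda^T$ depends neither on $S$ nor on $\lambda$. We claim that $R\not\equiv0$. Otherwise $W$ would be invariant under an adjacent transposition and under the cyclic shift, hence symmetric. Then $\pol_{m+1}E$ would be symmetric, hence the polarization of a function of $x$ alone. By Lemma \ref{l1}(c), this contradicts the assumption on $L_0$.

Suppose that $M_\lambda$ annihilates a two-dimensional subspace $\Lambda\subset\bbC^{d+1}$. Then the skew-symmetric form $R$ vanishes on $\Lambda\times\Lambda$. As $R\not\equiv0$, this confines $(X_0,\ldots,X_{m-1},\Lambda)$ to a proper closed subset of $P\times{\rm Gr}(2,d+1)$, of dimension at most $dm+2(d-1)-1$.

For a given point of this subset and a given $\lambda$, the condition $M_\lambda\Lambda=0$ prescribes the symmetric form $S(X_0,\ldots,X_{m-1},\cdot,\cdot)$ on $\Lambda\times\bbC^{d+1}$. By $(*)$, these are $2d+1$ independent conditions on $S$. So for generic $S$ the tuples $(X_0,\ldots,X_{m-1},\Lambda,\lambda)$ with $M_\lambda\Lambda=0$ form a set of dimension at most
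$$
(dm+2d-3)+1-(2d+1)=dm-3.
$$
At a point of $\cY$ where the first matrix in \eqref{Yeq} has rank less than $d$, the vector $X_m$ lies in such a subspace $\Lambda$. These points therefore form a set of dimension at most $dm-2$. The same count applies to the second matrix, with $X_0$ in place of $X_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1: the divisors at infinity.} Put $Q_i=\{z_i=0\}\subset P$ for $0\le i<m$, and $Q_m=\{\beta=0\}$. Let $\pi,\pi':\Gamma\to P$ be the projections forgetting $X_m$ and $X_0$, respectively. By \eqref{Yeq}, both are isomorphisms over $\{\beta\ne0\}$. Since $\Gamma$ is irreducible, both are birational, the scheme is non-degenerate, and $\Psi=\pi'\circ\pi^{-1}$.

A system of $d$ linear equations always has a solution in $\bbP^d$. It has one with $z=0$ exactly when the corresponding $d\times d$ block is singular. Hence
$$
\pi(\Gamma_i)=Q_i,\qquad\pi'(\Gamma_i)=Q_{i-1},
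$$
with indices modulo $m+1$. In particular $Q_m$ is irreducible, and the $Q_i$ are distinct by Lemma \ref{l3}(b).

We identify a prime divisor on a smooth birational model of $P$ with its valuation $v$ on the field $\bbC(P)$, and we let $\Psi$ act by $(\Psi v)(F)=v(F\circ\Psi)$. We have just shown that $\Psi Q_i=Q_{i-1}$. This has three consequences.
\begin{itemize}
\item Since $x_n=x_0\circ\Psi^n$, the iterate $x_n$ has a simple pole along $Q_{\bar n}$ and no pole along the other $Q_i$.
\item By \eqref{Ihom} and Lemma \ref{l3}(b), $I$ has a pole along $Q_0$. Being invariant, it has a pole along every $Q_i$.
\item By \eqref{Ihom}, the polar divisor of $\Omega$ is $Q_0+\ldots+Q_{m-1}+{\rm div}\,\beta$. The pole along $Q_0$ is simple, so the pole along $Q_m$ is simple too. Thus ${\rm div}\,\beta=Q_m$.
\end{itemize}
The function $x_m=-B^{-1}b$ is regular outside the $Q_i$. Therefore $Z_j=Q_j$ for $0\le j\le m$, which gives the initial values of $\nu_n$.

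\emph{Step 2: the other divisors.} The projection $\cY\to P$ is an isomorphism over the complement of $Q_0\cup\ldots\cup Q_m$. So $\cY$ is a birational model of $P$, and $\lambda=I$ on it.

On the open subset of $\cY$ where $M_\lambda(X_1,\ldots,X_m)$ has rank $d$, let $X_{m+1}$ span the kernel of this matrix. Then
\begin{equation}\label{sigma}
(X_0,\ldots,X_m,\lambda)\mapsto(X_1,\ldots,X_{m+1},\lambda)
\end{equation}
is a morphism representing $\Psi$. It is an isomorphism onto the open subset where the first matrix in \eqref{Yeq} has rank $d$; the inverse is given by the kernel of the transposed matrix. By Lemma \ref{l3}(c), the complements of both open sets have codimension at least two. Hence $\Psi$ permutes the prime divisors of $\cY$.

Let $\cV$ consist of these divisors and of $Q_0,\ldots,Q_m$. The latter are not divisors of $\cY$, because $I$ is regular on $\cY$. The set $\cV$ is permuted by $\Psi$ and contains every prime divisor of $P$.

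\emph{Step 3: the recurrence.} For $v\in\cV$ let $\zeta_n(v)\ge0$ be the order of the pole of $x_n$. Scale each $X_n$ so that the smallest valuation of its entries is zero. Then $v(z_n)=\zeta_n(v)$. We claim that
\begin{equation}\label{loc}
v(\det B)+d\sum_{j=0}^{m-1}\zeta_j(v)=\zeta_{-1}(v)+\zeta_m(v)-
\begin{cases}1,&v=Q_m,\\0,&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{Ihom}, the left-hand side is $v(\beta)$. For $v=Q_i$ the claim follows from Step 1: it reads $1=1+1-1$ if $i=m$, and $0=0$ otherwise.

Now let $v$ be a prime divisor of $\cY$. The matrix $M_\lambda(X_0,\ldots,X_{m-1})$ with $\lambda=I$ annihilates $X_m$, and its transpose annihilates $X_{-1}$. So its adjugate has the form
\begin{equation}\label{adj}
{\rm adj}\,M_\lambda(X_0,\ldots,X_{m-1})=\kappa\,X_mX_{-1}^T.
\end{equation}
The matrix is regular and of rank $d$ at the generic point of the divisor, so $v(\kappa)=0$. The lower right entry of \eqref{adj} is $\beta=\kappa z_mz_{-1}$, and \eqref{loc} follows.

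Apply \eqref{loc} to $\Psi^{n+1}v$, where $v$ runs through the prime divisors of $P$. Since $\Psi^{n+1}v=Q_m$ exactly when $v=Q_{\bar n}$, we obtain the following identity of divisors on $P$:
$$
{\rm div}\det B(x_{n+1},\ldots,x_{n+m})+d(Z_{n+1}+\ldots+Z_{n+m})=Z_n+Z_{n+m+1}-Z_{\bar n}.
$$
The divisor of a rational function has multidegree zero, so this proves \eqref{rec}.

\emph{Step 4: asymptotics.} Put $\mathbf 1=(1,\ldots,1)$. Since $\nu_0+\ldots+\nu_m=(d+1)\mathbf 1$, recurrence \eqref{rec} gives
\begin{equation}\label{gf}
\sum_{n\ge0}(\nu_n-\nu_{\bar n})t^n=\frac{(d+1)\,t^{m+1}}{(1-t^{m+1})\,\chi(t)}\sum_{j=0}^{m-1}(d\,\mathbf 1-\nu_j)t^j.
\end{equation}
Each component of the last sum is positive for $t>0$.

If $dm=2$, then $\chi$ equals $(t-1)^2$ or $(t-1)^2(t+1)$. So \eqref{gf} has a triple pole at $t=1$, its other poles are simple and of modulus one, and the growth is quadratic.

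If $dm>2$, then $\chi(1)=2-dm<0$, so the palindromic polynomial $\chi$ has real roots $\rho>1$ and $1/\rho$. For $t=e^{i\theta}$ we have
$$
(t-1)\chi(t)=2i\,e^{i(m+2)\theta/2}\Big(\sin\frac{(m+2)\theta}2-(d+1)\sin\frac{m\theta}2\Big).
$$
The bracket alternates in sign at the points $\theta=(2k+1)\pi/m$, $0\le k<m$. Hence the remaining $m-1$ roots of $\chi$ lie on the unit circle. The only pole of \eqref{gf} in the open unit disc is the simple pole at $1/\rho$, and each component of $\nu_n$ is asymptotic to a positive multiple of $\rho^n$.
\end{proof}

\subsection{Uniqueness of the conserved quantity}

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th2}, let $dm\ge4$, let $U$ be generic, and let $k\ge1$.
\begin{itemize}
\item[(a)] Every rational integral of $\Psi^k$ is a rational function of $I$.
\item[(b)] Every irreducible hypersurface which $\Psi^k$ maps birationally onto itself lies in a level set of $I$, the level $\infty$ included.
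\item[(c)] $\Psi^k$ preserves no non-zero rational $p$-form with $2\le p\le dm-2$, and no non-zero rational bivector field. In particular, it preserves no rational symplectic form and no non-zero rational Poisson structure.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y$ be a general fibre of $\lambda:\cY\to\bbC$. By Lemma \ref{l3}(a) and generic smoothness, $Y$ is a smooth connected variety of dimension $dm-1\ge3$. It is cut out of $(\bbP^d)^{m+1}$ by $d+1$ equations of multidegree $(1,\ldots,1)$.

We use the Lefschetz theorem in the following form \cite[Theorem 7.1.1]{L}. If $Y$ is the zero locus of a section of an ample vector bundle of rank $r$ on a projective manifold $Z$, then $H^i(Z,\bbZ)\to H^i(Y,\bbZ)$ is an isomorphism for $i<\dim Z-r$. Together with the Hodge decomposition, this gives
\begin{equation}\label{lef}
{\rm Pic}\,Y=\bbZ h_0\oplus\ldots\oplus\bbZ h_m,\qquad H^0(Y,\Omega_Y^p)=0\quad\text{for }\ 0<p<dm-1,
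\end{equation}
where $h_j$ is the hyperplane class of the $j$-th factor.

By Lemma \ref{l3}(c), the restriction $\sigma$ of \eqref{sigma} to $Y$ is an isomorphism between open subsets whose complements have codimension at least two. So $\sigma$ permutes the prime divisors of $Y$ and acts on ${\rm Pic}\,Y$. Clearly $\sigma^*h_j=h_{j+1}$ for $j<m$. The adjugate of $M_\lambda(X_1,\ldots,X_m)$ has degree $d$ in each argument. Where the rank is $d$, it is a nowhere vanishing multiple of $X_{m+1}X_0^T$, as in \eqref{adj}. Therefore
$$
\sigma^*h_m=d(h_1+\ldots+h_m)-h_0.
$$
The characteristic polynomial of $\sigma^*$ is thus $\chi$. Since $\chi(1)=2-dm\ne0$, no non-zero class is fixed by $\sigma^*$.

A non-zero effective divisor on $Y$ has a non-zero class, so it cannot be $\sigma$-invariant. If it were $\sigma^k$-invariant, the sum of its first $k$ images would be $\sigma$-invariant. We conclude:
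\begin{itemize}
\item[$(**)$] $Y$ carries no non-zero effective divisor invariant under $\sigma^k$.
\end{itemize}

(a) Let $F$ be a rational integral of $\Psi^k$. The polar divisor of $F|_Y$ is $\sigma^k$-invariant, so it is zero, and $F|_Y$ is constant. Thus $F$ is constant on the general fibres of $I$. These fibres are irreducible, so $F\in\bbC(I)$.

(b) An irreducible hypersurface on which $I$ is not constant is a prime divisor of $\cY$ dominating the $\lambda$-line. If it were invariant under $\Psi^k$, its intersection with $Y$ would contradict $(**)$.

(c) By $(**)$, a $\sigma^k$-invariant rational form on $Y$ has no polar divisor, so it is holomorphic. By \eqref{lef}, it vanishes if its degree lies between $1$ and $dm-2$.

Let $\omega$ be a $\Psi^k$-invariant rational $p$-form with $2\le p\le dm-2$. Then $\omega|_Y=0$ for general $Y$, so $\omega=dI\wedge\alpha$ with a rational $(p-1)$-form $\alpha$. The restriction $\alpha|_Y$ is determined by $\omega$, so it is $\sigma^k$-invariant and also vanishes. Hence $\omega=0$.

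Finally, the contraction of a $\Psi^k$-invariant bivector field with $\Omega$ is a $(dm-2)$-form invariant under $\Psi^{2k}$. It vanishes, and so does the bivector field.
\end{proof}

\begin{remark}
The conserved quantities considered in \cite{S,GS} may depend on more iterates than the order of the equation. Expressing these iterates through the initial data turns such a quantity into an integral. So for generic $U$ and $dm\ge4$, every rational conserved quantity of \eqref{scheme0}, in any number of iterates, is on solutions a rational function of $T_\epsilon+V_\epsilon$. Since $dm$ is even for \eqref{ode}, the only cases left out are the integrable ones, $(m,d)=(1,2)$ and $(2,1)$.
\end{remark}

\begin{remark}
Genericity cannot be dropped. A system which splits into independent subsystems has an integral for each of them, and a rotationally invariant example with a second integral is given in \cite{MMQ}. By Theorem \ref{th3}, all such potentials lie in a proper algebraic subset.
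\end{remark}

\section{Examples}

To find $W$ in practice, note that a cyclically invariant function is determined up to a constant by its gradient in the last argument. In particular, adding a total derivative to $L$ does not change $W$. Below, $T_\epsilon$ and $V_\epsilon$ are given by \eqref{TV}.

\paragraph{Case $m=1$.}
Here $\Psi$ is the Kahan map of $\dot x=K\nabla U$, with $U$ cubic and $d$ even. For generic $U$ the degrees of its iterates satisfy $\nu_0=1$, $\nu_1=d$ and
$$
\nu_{n+2}=d\,\nu_{n+1}-\nu_n+\begin{cases}1,&n\text{ even},\\d,&n\text{ odd}.\end{cases}
$$
For $d=2$ they are $1,2,4,8,13,20,28,\ldots$, and for $d=4$ they are $1,4,16,64,241,904,\ldots$. The entropy is $\log\frac12\big(d+\sqrt{d^2-4}\,\big)$.

For $d\ge4$, Theorem \ref{th3}(c) proves the numerical observation of \cite{CMOQ} within the class of rational symplectic forms. By adjunction and \eqref{lef}, a general level set of $I$ is birational to a Calabi--Yau manifold without holomorphic one-forms. So it is not birational to an abelian variety, and by Theorem \ref{th3}(a) no further rational integrals cut it into abelian varieties.

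\paragraph{Case $m=2$.}
The weight bound admits the Lagrangian
$$
L=\tfrac12\langle\dot x,K^{-1}\dot x\rangle+\langle A(x),\dot x\rangle-U(x),\qquad\deg A\le2,\quad\deg U\le4.
$$
It describes a particle in the magnetic field $J_{ab}=\partial_aA_b-\partial_bA_a$, with the equation of motion $K^{-1}\ddot x=J(x)\dot x-\nabla U$. Write $J(x)=J_0+J_1(x)$ with $J_1$ linear. The scheme \eqref{scheme} is
$$
K^{-1}\Delta^2x_0=\tfrac12\big(J(x_0)\Delta x_1+J(x_2)\Delta x_0\big)-\pol_3\nabla U(x_0,x_1,x_2).
$$
The magnetic part of $W$ is
$$
\frac1{2\epsilon}\sum_{j\in\bbZ/4\bbZ}\big(\langle x_j,J_0x_{j+1}\rangle+\langle x_j,J_1(x_{j+1})x_{j+2}\rangle\big),
$$
as one checks by differentiating in $x_3$ and using $\partial_aJ_{bc}+\partial_bJ_{ca}+\partial_cJ_{ab}=0$. So the conserved quantity is
$$
H_\epsilon=T_\epsilon+V_\epsilon+\frac1{2\epsilon}\big(\langle x_0,J_0x_1\rangle+\langle x_1,J_0x_2\rangle+\langle x_0,J_1(x_1)x_2\rangle\big).
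$$
Here $\chi(t)=(t+1)\big(t^2-(d+1)t+1\big)$. For two degrees of freedom and generic $U$, the entropy is $\log\frac12(3+\sqrt5)$, with or without the magnetic field.

\paragraph{Case $m=3$.}
For $\dddot x=K\nabla U$ with a generic quintic $U$, the integral of \cite{GS} generates all rational integrals, in every even dimension $d$. The number $y=\rho+\rho^{-1}$ is the positive root of $y^2-dy-(d+2)$. For $d=2$ this gives $y=1+\sqrt5$ and $\rho\approx2.89$.

\paragraph{Case $m=4$.}
Take $d=1$, $K=1$ and $L=-\frac12\ddot x^2-\frac\alpha2x^2\dot x^2-U(x)$ with $\deg U\le6$. The equation of motion is
$$
x^{(4)}=\alpha(x^2\ddot x+x\dot x^2)-U'(x).
$$
For $\alpha=10$ and $U=x^6$ it is the stationary fifth order mKdV equation. The scheme \eqref{scheme} is
\begin{align*}
\Delta^4x_0={}&\frac\alpha3\big(x_3x_4\Delta^2x_0+x_0x_4\Delta^2x_1+x_0x_1\Delta^2x_2\big)\\
&+\frac\alpha3\big(x_0\,\Delta x_1\,\Delta x_3+x_2\,\Delta x_0\,\Delta x_3+x_4\,\Delta x_0\,\Delta x_2\big)-\pol_5U'(x_0,\ldots,x_4).
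\end{align*}
The part of $W$ proportional to $\alpha$ is
$$
\frac\alpha{3\epsilon^2}\sum_{j\in\bbZ/6\bbZ}\big(x_jx_{j+2}x_{j+3}x_{j+4}-x_jx_{j+1}x_{j+2}x_{j+3}\big).
$$
Putting $x_5=0$, we obtain
$$
H_\epsilon=T_\epsilon+V_\epsilon+\frac{\alpha\,x_2}{3\epsilon^2}\big(x_0x_4(x_1+x_3)-x_1x_3(x_0+x_4)\big).
$$
The last term tends to $\alpha(x^3\ddot x-2x^2\dot x^2)$, in agreement with Theorem \ref{th1}. For any $\alpha$ and generic $U$, there is no second rational integral, and $\rho+\rho^{-1}=1+\sqrt2$, so that $\rho\approx1.88$.

\section{Conclusion}

The conserved quantity of a discretization by polarization is the value of a cyclically invariant multi-affine function. This extends it to polynomial Lagrangians with derivative-dependent nonlinearities. It also makes the level sets explicit enough to compute all degrees and to show that, for a generic potential and $dm\ge4$, no other rational integral exists.

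Our arguments do not address transcendental invariants, and they do not describe the exceptional potentials. For $dm\ge4$, a potential with a second rational integral must violate one of the conditions of Lemma \ref{l3}. These degeneracies of a single multilinear form are therefore the place to look for integrable discretizations in this family.

\end{document}
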